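\documentclass[10pt,oneside]{article}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cK{\mathcal{K}}\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}\def\cS{\mathcal{S}}\def\cX{\mathcal{X}}\def\cZ{\mathcal{Z}}
\def\sF{\mathscr{F}}\def\sG{\mathscr{G}}\def\bL{\mathbb{L}}\def\bR{\mathbb{R}}
\def\Rmin{\mathcal{R}^{\min}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:}}

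\title{Conditional Assessment Indices without Semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We establish a complete duality for the class of all conditional assessment indices, that is, all local, quasiconcave and monotone functions on an $L^0$-module. No semicontinuity or even quasiconcavity is assumed, and the module and its ordering cone are arbitrary. The dual variables are positive linear functionals with values in a non-Archimedean extension of $L^0$. The infimum in the robust representation is attained, the minimal risk function is unique, and the minimal risk functions are characterized by their own convexity and continuity properties. We determine exactly which sets of dual variables represent every index, and we apply the result to indices of stochastic processes.
\end{abstract}

\tableofcontents

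\begin{quote}
\textit{``The shortest path between two truths in the real domain passes through the complex domain.''}

\hfill attributed to Jacques Hadamard
\end{quote}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An assessment index ranks financial positions subject to two requirements: mixing positions does no harm, and more is preferred to less. In the conditional framework of Bielecki, Cialenco, Drapeau and Karliczek \cite{BCDK}, it is a local, quasiconcave and monotone function $\alpha:\cX\to\bar L^0$ on an $L^0$-module $\cX$ ordered by a cone $\cK$. Their main result \cite[Theorem 2.12]{BCDK} concerns locally convex modules that are stable under countable concatenation, with $\cK$ closed. It states that an \emph{upper semicontinuous} index satisfies
\[
\alpha(X)=\essinf_{X^*\in\cK^\circ}R\left(X^*,\langle X^*,X\rangle\right) \tag{$*$}
\]
for a unique minimal risk function $R$, where $\cK^\circ$ is the polar cone.

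Static results of this type are due to Penot and Volle \cite{PV}, Cerreia-Vioglio, Maccheroni, Marinacci and Montrucchio \cite{CMMM}, and Drapeau and Kupper \cite{DK}. In the conditional case, Frittelli and Maggis obtained the representation under the weaker assumption of even quasiconcavity \cite{FMa}, and the corresponding one-to-one duality on modules of $L^p$ type \cite{FMb}. The underlying separation theorems, and the concatenation hypotheses that they need, are studied in \cite{FKV,GZZ}.

Each of these results asks the level sets of $\alpha$ to be closed in some sense. This is a third requirement, and natural indices violate it. For instance, the tail index of the losses,
\[
\alpha(X)=\sup\left\{p\ge1:E[(X^-)^p]<\infty\right\},\qquad X\in L^1,
\]
is quasiconcave and monotone, yet every function of the form $(*)$ that dominates it is identically $+\infty$.

In this paper we remove the third requirement, together with all assumptions on $\cX$ and $\cK$. By the example above, $(*)$ cannot be kept literally. We keep its form and extend the scalars: the dual variables, which we call \emph{models}, take values in a fixed extension $\bL$ of $L^0$ containing infinitesimals. Our main result, Theorem~\ref{thm:main}, shows that
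\[
\alpha(X)=\min_q R\left(q,q(X)\right)
\]
is a bijection between all conditional assessment indices and a class of minimal risk functions, described by conditions parallel to those of \cite{BCDK}. When $\cK$ equals its bipolar, it is enough to use models given by nets of elements of $\cK^\circ$. Theorem~\ref{thm:optimal} shows that the enlargement is forced: a $\sigma$-stable set of models represents every index if and only if it can reproduce the strict preferences of every model.

Avoiding closedness by lexicographic or non-Archimedean separation is an old idea, going back to Hausner and Wendel \cite{HW} and Klee \cite{Klee}; see Gorokhovik \cite{Gor} for recent developments and Halpern \cite{Hal} for its use in decision theory. Two static results are especially close to ours. Mart\'inez-Legaz \cite{ML} developed a finite-dimensional quasiconvex conjugation that needs no semicontinuity and has attained dual optima. Netzer and Thom \cite{NT} separated arbitrary convex cones by functionals with values in an ultrapower, and our Proposition~\ref{prop:sep} is a conditional version of their theorem. A different description of arbitrary cones, by families of sets of functionals, is given by Leonetti and Principi \cite{LP}. Besides the passage to the conditional setting, our contribution is the converse half of the duality. It rests on a bipolar theorem for sets of models, Proposition~\ref{prop:bip}. To our knowledge, this theorem and the resulting characterization of risk functions are new even in the static case.

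We proceed as follows. Section~\ref{sec:pre} fixes notation and constructs $\bL$. Section~\ref{sec:rep} contains the duality theorem and determines which models are needed. Section~\ref{sec:proc} treats stochastic processes, and Section~\ref{sec:ex} gives examples. The proofs of the separation and bipolar theorems are in the Appendix.

\section{Preliminaries}\label{sec:pre}

We fix a probability space $(\Omega,\sG,P)$. Events and random variables are identified modulo null sets, so that $\sG$ is a complete Boolean algebra; we write $\bigvee$ for the essential union. The spaces of real and extended real random variables are $L^0$ and $\bar L^0$, and $L^0_+$, $L^0_{++}$ consist of the nonnegative and the strictly positive elements of $L^0$. For $m\in\bar L^0$ and $A\in\sG$, we denote by $m|_A$ the variable equal to $m$ on $A$ and to $-\infty$ on $A^c$. The symbol $\min$ over a family in $\bar L^0$ denotes an essential infimum that is attained by a member of the family.

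Linearity and convexity always refer to coefficients in $L^0$. A \emph{convex cone} contains $0$ and is closed under sums and under multiplication by $L^0_+$. Throughout, $\cX$ is an arbitrary $L^0$-module and $\cK\subseteq\cX$ is an arbitrary convex cone. A function $F$ with values in $\bar L^0$ is \emph{local} if $1_Az=1_Az'$ implies $F(z)=F(z')$ on $A$.

\begin{definition}[\cite{BCDK}]
A \emph{conditional assessment index}, or briefly an \emph{index}, is a local function $\alpha:\cX\to\bar L^0$ which is
\begin{itemize}[nosep]
\item quasiconcave: $\alpha(\lambda X+(1-\lambda)Y)\ge\alpha(X)\wedge\alpha(Y)$ for $\lambda\in L^0$ with $0\le\lambda\le1$;
\item monotone: $\alpha(X)\ge\alpha(Y)$ whenever $X-Y\in\cK$.
\end{itemize}
\end{definition}

Let $\lambda_1,\dots,\lambda_n\in L^0_+$ have sum $1$. Splitting $\Omega$ according to which weights are positive, we get from locality and quasiconcavity that, almost surely,
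\begin{equation}\label{eq:qc}
\alpha\Big(\sum_k\lambda_kY_k\Big)(\omega)\ge\min\left\{\alpha(Y_k)(\omega):\lambda_k(\omega)>0\right\}.
\end{equation}

A set is \emph{$\sigma$-stable} if it contains $\sum 1_{A_n}z_n$ whenever it contains all the $z_n$ and $(A_n)$ is a countable partition of $\Omega$ into events. We apply this notion only to sets of scalars, of finite vectors of scalars, and of scalar-valued functions; the module $\cX$ need not be $\sigma$-stable. Every essential union $\bigvee_uE_u$ is a countable disjoint union of events $B_n\subseteq E_{u_n}$. Hence, given elements $z_u$ of a $\sigma$-stable set, some element of that set agrees with $z_{u_n}$ on $B_n$ for every $n$. We refer to this operation as \emph{pasting}.

We now extend the scalars, by a Boolean-valued form of the ultrapower construction. Fix a set $J$ whose cardinality is at least that of $\cX$ and that of $L^0$. Let $I$ be the set of finite subsets of $J$, directed by inclusion; ``for large $i$'' refers to this order. A set $T$ is \emph{small} if its cardinality is at most that of $J$. A small set has an \emph{exhaustion}, that is, a family $(T_i)_{i\in I}$ of finite subsets such that each $t\in T$ belongs to $T_i$ for large $i$.

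Sikorski's theorem \cite{Sik} says that a homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra. We apply it to the quotient of $\sG^I$ by the families that are empty for large $i$, and to its subalgebra of constant families. This gives a Boolean homomorphism $\Lim:\sG^I\to\sG$ such that $\Lim A_i=A$ whenever $A_i=A$ for large $i$. In particular, $\Lim$ preserves inclusions that hold for large $i$, and therefore
\begin{equation}\label{eq:lim}
\Lim A_i\subseteq\bigvee_{i\supseteq i_0}A_i,\qquad i_0\in I.
\end{equation}

Let $\bL$ be the quotient of the algebra $(L^0)^I$ in which $(a_i)$ and $(b_i)$ are identified if $\Lim\{a_i=b_i\}=\Omega$. We write $[a_i]$ for the class of $(a_i)$, and embed $L^0$ as the constant families. For $a=[a_i]$ and $b=[b_i]$ we define the events
\[
\{a<b\}:=\Lim\{a_i<b_i\},\qquad\{a=b\}:=\Lim\{a_i=b_i\},\qquad\{a\le b\}:=\Lim\{a_i\le b_i\}.
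\]
We say that $a<b$ \emph{on} $A$ if $A\subseteq\{a<b\}$, and we omit ``on $\Omega$''. Since $\Lim$ is a homomorphism, these events do not depend on the representatives, and the usual rules for calculating with real inequalities hold on every event. Moreover, $1_Aa=1_Ab$ if and only if $a=b$ on $A$. Thus $\bL$ is $\sigma$-stable, with concatenations well defined by concatenating representatives. If $\sG$ is trivial, then $\bL$ is a hyperreal field.

\begin{lemma}\label{lem:eps}
For every small set $T\subseteq\bL$ there are $\varepsilon,b\in\bL$, with $\varepsilon>0$, such that $\{a>0\}=\{a>\varepsilon\}$ and $b<a$ for all $a\in T$.
\end{lemma}

\begin{proof}
Fix an exhaustion $(T_i)$ and a representative $(a_i)$ of each $a\in T$. Define, $\omega$ by $\omega$,
\[
\varepsilon_i:=\tfrac12\min\big(\{1\}\cup\{a_i:a\in T_i,\ a_i>0\}\big),\qquad b_i:=\min\big(\{0\}\cup\{a_i:a\in T_i\}\big)-1.
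\]
For each $a\in T$ we have $\{a_i>0\}=\{a_i>\varepsilon_i\}$ and $b_i<a_i$ for large $i$. Take $\varepsilon=[\varepsilon_i]$ and $b=[b_i]$.
\end{proof}

\section{Robust Representation of Arbitrary Assessment Indices}\label{sec:rep}

\subsection{Models and Polarity}

\begin{definition}
A \emph{model} is an $L^0$-linear map $q:\cX\to\bL$ which is nonnegative on $\cK$. The set of all models is denoted by $\cK^\diamond$. A model is \emph{ordinary} if it takes values in $L^0$; we then also write it as $\langle X^*,\cdot\rangle$.
\end{definition}

If $G$ is a set of linear maps from a module to $L^0$, we denote by $\widehat G$ the set of all maps $[g_i]:w\mapsto[g_i(w)]$, where $g_i\in G$ for $i\in I$. Our duality holds for either of the following choices of a set $\cQ$ of models.
\begin{enumerate}[label=(\Roman*)]
\item $\cQ=\cK^\diamond$. This choice is always available.
\item $\cQ=\widehat\cP$, where $\cP$ is a $\sigma$-stable convex cone of ordinary models such that
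\[
\cK=\{X\in\cX:\langle X^*,X\rangle\ge0\text{ for all }X^*\in\cP\}.
\]
The standard example is the polar cone $\cP=\cK^\circ$, when $\cK=\cK^{\circ\circ}$.
\end{enumerate}
In both cases $\cQ$ is a $\sigma$-stable convex cone. We equip $\cQ\times\bL$ with the topology generated by the open half-spaces
\begin{equation}\label{eq:top}
\{(q,s):q(X)<ts\text{ on }A\},\qquad X\in\cX,\ t\in L^0,\ A\in\sG.
\end{equation}
It plays the role of the weak$^*$ topology, and is modeled on the Harrison topology of real algebra. Note that $(q,s)$ and $2(q,s)$ belong to the same open sets. Note also that the sets $\{(q,s):q(X)\ge ts\text{ on }A\}$ are closed: the complement is the union of the sets \eqref{eq:top} over the non-null subevents of $A$.

Two results on models drive the theory. The first is a theorem of the alternative with no closedness assumption.

\begin{proposition}\label{prop:sep}
Let $(X_u,A_u)_{u\in T}$ be a family in $\cX\times\sG$ with $T$ small. Assume that a finite sum $\sum_u\lambda_uX_u$, with $\lambda_u\in L^0_+$ vanishing outside $A_u$, belongs to $\cK$ only if all $\lambda_u$ are zero. Then there is $q\in\cQ$ such that $q(X_u)<0$ on $A_u$ for every $u\in T$.
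\end{proposition}

\noindent It is proved in Appendix~\ref{app:sep}. The second is a bipolar theorem on the dual side.

\begin{proposition}\label{prop:bip}
Let $\cD\subseteq\cQ\times\bL$ be nonempty, closed and $\sigma$-stable, with $\cD+\cD\subseteq\cD$. Put
\[
\cD^\circ:=\{(Y,t)\in\cX\times L^0:q(Y)\ge ts\text{ for all }(q,s)\in\cD\}.
\]
Then $\cD=\{(q,s)\in\cQ\times\bL:q(Y)\ge ts\text{ for all }(Y,t)\in\cD^\circ\}$.
\end{proposition}

\noindent It is proved in Appendix~\ref{app:bip}. The difficulty is that $\cD$ must be recovered from inequalities whose coefficients $(Y,t)$ are ordinary. Hyperplane separation over $\bL$ would only give coefficients involving infinitesimals.

\subsection{Robust Representation}

\begin{definition}\label{def:R}
A \emph{conditional risk function} is a function $R:\cQ\times\bL\to\bar L^0$ such that
\begin{enumerate}[label=(\roman*)]
\item $R$ is jointly local;
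\item $s\mapsto R(q,s)$ is increasing for every $q$.
\end{enumerate}
It is \emph{minimal} if, in addition,
\begin{enumerate}[label=(\roman*),resume]
\item $R(q,s)=\essinf_{s'>s}R(q,s')$ and $\essinf_{s'\in\bL}R(q,s')=-\infty$, for all $q$ and $s$;
\item $R$ is jointly quasiconvex: $R(\lambda\ell+(1-\lambda)\ell')\le R(\ell)\vee R(\ell')$ for $\ell,\ell'\in\cQ\times\bL$ and $\lambda\in L^0$ with $0\le\lambda\le1$;
\item the left-continuous version $R^-(q,s):=\esssup_{s'<s}R(q,s')$ is jointly lower semicontinuous, that is, $\{(q,s):R^-(q,s)\le m\}$ is closed for every $m\in\bar L^0$.
\end{enumerate}
We write $\Rmin$ for the set of minimal conditional risk functions.
\end{definition}

\begin{remark}
These are the conditions of \cite{BCDK}, with two changes. Homogeneity is not required, since it turns out to be automatic. The uniform asymptotic maximum is replaced by the limit $-\infty$ in (iii).
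\end{remark}

Conditions (i) and (ii) make sense on $\cS\times\bL$ for any nonempty $\sigma$-stable set $\cS$ of models, and on $\cS\times L^0$ if these models are ordinary. We speak of conditional risk functions in these cases too. We say that $R$ \emph{represents $\alpha$ over $\cS$} if
\begin{equation}\label{eq:over}
\alpha(X)=\essinf_{q\in\cS}R(q,q(X)),\qquad X\in\cX.
\end{equation}
To an index $\alpha$ we associate the function of Penot--Volle type
\begin{equation}\label{eq:Ra}
R_\alpha(q,s):=\esssup_{Y\in\cX}\ \alpha(Y)|_{\{q(Y)\le s\}},\qquad q\in\cK^\diamond,\ s\in\bL.
\end{equation}
Taking $Y=X$ shows that $\alpha(X)\le R_\alpha(q,q(X))$ for every model $q$.

\begin{lemma}\label{lem:min}
For every conditional risk function $R$, formula \eqref{eq:over} defines an index $\alpha$, and $R_\alpha\le R$ on the domain of $R$.
\end{lemma}

\begin{proof}
By (i) and (ii), if $s\le s'$ on $A$, then $R(q,s)\le R(q,s')$ on $A$. Now $q(\lambda X+(1-\lambda)Y)$ is at least $q(X)$ on $\{q(X)\le q(Y)\}$, and at least $q(Y)$ on the complement. Hence $X\mapsto R(q,q(X))$ is quasiconcave. It is also local and monotone, and the three properties pass to essential infima. Finally, $\alpha(Y)\le R(q,q(Y))\le R(q,s)$ on $\{q(Y)\le s\}$.
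\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\cX$ be any $L^0$-module, let $\cK\subseteq\cX$ be any convex cone, and let $\cQ$ be as in \textup{(I)} or \textup{(II)}.
\begin{enumerate}[label=\textnormal{\textbf{(\roman*)}}]
\item For every conditional assessment index $\alpha$, the function $R_\alpha$ belongs to $\Rmin$ and
\begin{equation}\label{eq:main}
\alpha(X)=\min_{q\in\cQ}R_\alpha(q,q(X)),\qquad X\in\cX.
\end{equation}
More generally, for every nonempty convex set $\cC\subseteq\cX$,
\begin{equation}\label{eq:minimax}
\esssup_{X\in\cC}\alpha(X)=\min_{q\in\cQ}\ \esssup_{X\in\cC}R_\alpha(q,q(X)).
\end{equation}
\item For every $R\in\Rmin$, the function $\alpha(X):=\essinf_{q\in\cQ}R(q,q(X))$ is a conditional assessment index, and $R=R_\alpha$.
\end{enumerate}
Thus $\alpha\mapsto R_\alpha$ is a bijection from the set of all conditional assessment indices onto $\Rmin$, and each index is represented by exactly one minimal risk function.
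\end{theorem}

\begin{proof}
\textit{Step 1:} We check that $R_\alpha\in\Rmin$. It is clearly jointly local and increasing in $s$. Fix $(q,s)$ and apply Lemma~\ref{lem:eps} to the set of all $\pm(q(Y)-s)$ and $q(Y)$, $Y\in\cX$. We obtain $\varepsilon>0$ and $b$ such that, for every $Y$,
\[
\{q(Y)\le s+\varepsilon\}=\{q(Y)\le s\},\qquad\{q(Y)\le s-\varepsilon\}=\{q(Y)<s\},\qquad\{q(Y)\le b\}=\emptyset.
\]
The first and third identities give $R_\alpha(q,s+\varepsilon)=R_\alpha(q,s)$ and $R_\alpha(q,b)=-\infty$, which is condition (iii). The second gives $R^-_\alpha(q,s)=\esssup_Y\alpha(Y)|_{\{q(Y)<s\}}$. Therefore
\[
\{(q,s):R_\alpha^-(q,s)\le m\}=\bigcap_{Y\in\cX}\big\{(q,s):q(Y)\ge s\text{ on }\{\alpha(Y)>m\}\big\}
\]
is closed, which is (v). Condition (iv) follows from the inclusion
\[
\{\lambda q(Y)+(1-\lambda)q'(Y)\le\lambda s+(1-\lambda)s'\}\subseteq\{q(Y)\le s\}\cup\{q'(Y)\le s'\}.
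\]

\step{2} We prove \eqref{eq:minimax}; the case $\cC=\{X\}$ is \eqref{eq:main}. Let $m:=\esssup_{X\in\cC}\alpha(X)$. Every model gives a value at least $m$ on the right-hand side, so it suffices to find one giving at most $m$. We apply Proposition~\ref{prop:sep} to the family
\[
\big(X-Y,\ \{\alpha(Y)>m\}\big),\qquad(X,Y)\in\cC\times\cX.
\]
To verify its hypothesis, suppose that $\sum_{k=1}^n\lambda_k(X_k-Y_k)\in\cK$, where $X_k\in\cC$ and $\lambda_k\in L^0_+$ vanishes outside $\{\alpha(Y_k)>m\}$. Let $B:=\{\sum\lambda_k>0\}$. After multiplying by an element of $L^0_{++}$, we may assume that $\sum\lambda_k=1_B$. Put
\[
X:=\sum\lambda_kX_k+1_{B^c}X_1\in\cC,\qquad Y:=\sum\lambda_kY_k+1_{B^c}X_1.
\]
Since $X-Y\in\cK$, we have $\alpha(Y)\le\alpha(X)\le m$. On the other hand, \eqref{eq:qc} gives $\alpha(Y)>m$ on $B$. Hence $B$ is null and all $\lambda_k$ vanish.

We obtain $q\in\cQ$ with $q(X)<q(Y)$ on $\{\alpha(Y)>m\}$, for all $X\in\cC$ and $Y\in\cX$. In other words, $\alpha(Y)\le m$ on $\{q(Y)\le q(X)\}$, so that $R_\alpha(q,q(X))\le m$ for all $X\in\cC$. This proves part (i).

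\step{3} Let $R\in\Rmin$. By Lemma~\ref{lem:min}, the function $\alpha$ in part (ii) is an index and $R_\alpha\le R$. To prove the reverse inequality, fix $m\in\bR$ and consider
\[
\cD:=\{(q,s):R^-(q,s)\le m\}.
\]
Since $R^-(q,s)=\esssup_{\varepsilon>0}R(q,s-\varepsilon)$, the function $R^-$ is jointly local and jointly quasiconvex. Hence $\cD$ is $\sigma$-stable and convex. It is closed, so it is invariant under multiplication by $2$, and thus $\cD+\cD\subseteq\cD$. By condition (iii) and pasting, for each $q\in\cQ$ there is $s_q\in\bL$ with $R(q,s_q)<m$. As $R^-\le R$, we have $(q,s)\in\cD$ for all $s\le s_q$. In particular, Proposition~\ref{prop:bip} applies to $\cD$.

Let $(Y,t)\in\cD^\circ$, and let $Z:=t^{-1}1_{\{t>0\}}Y$. We claim that
\begin{equation}\label{eq:claim}
t\ge0,\qquad q(Y)\ge0\text{ on }\{t=0\}\text{ for all }q\in\cQ,\qquad\alpha(Z)\ge m\text{ on }\{t>0\}.
\end{equation}
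The first assertion holds because $(0,s)\in\cD$ for some $s<0$, and the second because $(q,s_q)\in\cD$. For the third, right-continuity gives
\[
\alpha(Z)=\essinf\{R(q,s):q\in\cQ,\ s>q(Z)\}.
\]
If the assertion failed, there would be $q$ and $s>q(Z)$ such that $B:=\{t>0\}\cap\{R(q,s)<m\}$ is non-null. With $s':=1_Bs+1_{B^c}s_q$, locality gives $(q,s')\in\cD$. But $q(Y)=tq(Z)<ts'$ on $B$, contrary to $(Y,t)\in\cD^\circ$.

\step{4} We show that $R^-\le R_\alpha$. Otherwise there are $(q,s)$, a real number $m$ and a non-null event $B$ such that
\[
R_\alpha(q,s)<m<R^-(q,s)\quad\text{on }B.
\]
We use the notation of Step 3 for this $m$. Replacing $s$ by $1_Bs+1_{B^c}s_q$, we may assume that $R_\alpha(q,s)<m$ on all of $\Omega$. Let $(Y,t)\in\cD^\circ$. On $\{t>0\}\cap\{q(Z)\le s\}$ we have $m\le\alpha(Z)\le R_\alpha(q,s)<m$, by \eqref{eq:claim} and \eqref{eq:Ra}, so this event is null. Thus $q(Y)\ge ts$ on $\{t>0\}$. By \eqref{eq:claim}, the same holds on the complement $\{t=0\}$. Proposition~\ref{prop:bip} now yields $(q,s)\in\cD$, which contradicts $R^-(q,s)>m$ on $B$.

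Consequently $R(q,s)\le R^-(q,s')\le R_\alpha(q,s')$ whenever $s'>s$. Since $R_\alpha$ is right-continuous by Step 1, we conclude that $R\le R_\alpha$.
\end{proof}

\begin{remark}
Formula \eqref{eq:minimax} says that the maximization of an index over any convex set of positions has a least favorable model and no duality gap. No compactness or constraint qualification is involved.
\end{remark}

Further properties of an index can be read from its risk function. In the statement on concavity we use the conventions $\infty-\infty=-\infty$ and $0\cdot(\pm\infty)=0$.

\begin{proposition}
Let $\alpha$ be an index, $R=R_\alpha$ and $\kappa\in\cK$. With all identities required for all $X\in\cX$, $(q,s)\in\cQ\times\bL$, $\lambda\in L^0_{++}$ and $m\in L^0$:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\alpha(\lambda X)=\alpha(X)$ if and only if $R(q,\lambda s)=R(q,s)$;
\item $\alpha(\lambda X)=\lambda\alpha(X)$ if and only if $R(q,\lambda s)=\lambda R(q,s)$;
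\item $\alpha(X+m\kappa)=\alpha(X)+m$ if and only if $R(q,s+mq(\kappa))=R(q,s)+m$;
\item $\alpha$ is concave if and only if every $R(q,\cdot)$ is concave.
\end{enumerate}
\end{proposition}

\begin{proof}
The ``if'' parts follow from \eqref{eq:main}. For the converses in (a)--(c), substitute $\lambda Y$ or $Y+m\kappa$ for $Y$ in \eqref{eq:Ra}. If $\alpha$ is concave and $0\le\mu\le1$, then on $\{0<\mu<1\}$,
\[
\mu\,\alpha(Y)|_{\{q(Y)\le s\}}+(1-\mu)\,\alpha(Y')|_{\{q(Y')\le s'\}}\le R(q,\mu s+(1-\mu)s').
\]
Take the essential supremum over $Y$ and $Y'$, and use locality on $\{\mu=0\}$ and $\{\mu=1\}$.
\end{proof}

\subsection{Necessary Models and Ordinary Models}

We say that a model $q$ \emph{refines} a model $q_0$ if $\{q_0(X)>0\}\subseteq\{q(X)>0\}$ for every $X\in\cX$. Thus $q$ reproduces every strict preference of $q_0$, and can differ from it only by breaking ties. The next theorem shows that this is the only freedom available in reducing the set of models.

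\begin{theorem}\label{thm:optimal}
Let $\cS\subseteq\cK^\diamond$ be nonempty and $\sigma$-stable. Every index is represented over $\cS$ by some conditional risk function if and only if every model has a refinement in $\cS$.
\end{theorem}

\begin{proof}
Assume that refinements exist. Given $\alpha$ and $X$, let $q_0\in\cK^\diamond$ attain the minimum in \eqref{eq:main}, and let $q\in\cS$ refine it. Then $\{q(Y)\le q(X)\}\subseteq\{q_0(Y)\le q_0(X)\}$ for all $Y$. Hence $\alpha(X)\le R_\alpha(q,q(X))\le R_\alpha(q_0,q_0(X))=\alpha(X)$.

Conversely, let $q_0$ be a model. The function $\alpha(X):=1_{\{q_0(X)>0\}}$ is an index with $\alpha(0)=0$. If $R$ represents it over $\cS$, pasting gives $q\in\cS$ with $R(q,0)<1$. By Lemma~\ref{lem:min}, $\alpha(Y)<1$ on $\{q(Y)\le0\}$ for every $Y$. This says that $q$ refines $q_0$.
\end{proof}

For a single index, ordinary models may of course suffice. The classical theory is recovered as follows, again on an arbitrary module. Here $\Rmin$ refers to the choice (I).

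\begin{corollary}\label{cor:ord}
Let $\cS$ be a nonempty $\sigma$-stable set of ordinary models. For an index $\alpha$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some conditional risk function on $\cS\times L^0$ represents $\alpha$ over $\cS$.
\item For all $X\in\cX$ and $m\in\bR$ there is $X^*\in\cS$ such that, for every $Y\in\cX$,
\[
\langle X^*,Y\rangle>\langle X^*,X\rangle\quad\text{on }\{\alpha(Y)\ge m>\alpha(X)\}.
\]
\item Among the restrictions to $\cS\times L^0$ of elements of $\Rmin$, exactly one represents $\alpha$ over $\cS$, namely that of $R_\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $R$ is as in (a), pasting gives $X^*\in\cS$ with $R(X^*,\langle X^*,X\rangle)<m$ on $\{\alpha(X)<m\}$. Since $R_\alpha\le R$, this $X^*$ satisfies (b).

Under (b) we have $R_\alpha(X^*,\langle X^*,X\rangle)\le m$ on $\{\alpha(X)<m\}$. As $m$ is arbitrary, $R_\alpha$ represents $\alpha$ over $\cS$. Any element of $\Rmin$ is $R_\beta$ for some index $\beta$. If it represents $\alpha$ over $\cS$, then $\beta\le\alpha$, so $R_\beta\le R_\alpha$; and Lemma~\ref{lem:min} gives the reverse inequality on $\cS\times L^0$. This proves (c), which trivially implies (a).
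\end{proof}

\begin{remark}
Condition (b) is a form of the even quasiconcavity of \cite{FMa,FMb}. For an upper semicontinuous index in the setting of \cite{BCDK}, it holds with $\cS=\cK^\circ$, by conditional separation of the closed level sets. So the earlier representations are the cases in which the minimum in \eqref{eq:main} is already approached by ordinary models.
\end{remark}

\section{Assessment Indices for Stochastic Processes}\label{sec:proc}

Let $(\sF_s)_{s=0}^T$ be a filtration, fix a date $t$, and take $\sG=\sF_t$. Let $\cX$ be any $L^0(\sF_t)$-module of adapted processes $X=(X_t,\dots,X_T)$ with $E[\,|X_s|\mid\sF_t]<\infty$ for all $s$, and let $\cK$ consist of its nonnegative elements. This covers the conditional $L^p$ spaces for all $1\le p\le\infty$.

Let $\cP$ be the cone of functionals
\[
\langle Z,X\rangle:=E\Big[\sum_{s=t}^TZ_sX_s\ \Big|\ \sF_t\Big],
\]
where $Z$ is adapted, nonnegative, and bounded by an element of $L^0(\sF_t)$. Testing with $Z_s=1_{\{X_s<0\}}$ shows that $\cP$ satisfies (II). We take $\cQ=\widehat\cP$. Let $\cZ\subseteq\cP$ be the set of functionals given by those $Z$ with $E[\sum_sZ_s\mid\sF_t]=1$. Such a $Z$ combines a probability measure with a discounting process, as explained in \cite{AFP}.

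\begin{theorem}
A function $\alpha:\cX\to\bar L^0(\sF_t)$ is a conditional assessment index if and only if
\[
\alpha(X)=\min_{q\in\widehat\cZ}R(q,q(X)),\qquad X\in\cX,
\]
for some $R\in\Rmin$. This $R$ is unique.
\end{theorem}

\begin{proof}
Each element of $\cP$ is an $L^0_+$-multiple of an element of $\cZ$. Hence each $q\in\widehat\cP$ equals $cq'$, with $c\ge0$ in $\bL$ and $q'\in\widehat\cZ$. Then $q'$ refines $q$, and so $R_\beta(q',q'(X))\le R_\beta(q,q(X))$ for every index $\beta$. Thus the minimum in \eqref{eq:main} is attained in $\widehat\cZ$. Since the elements of $\Rmin$ are exactly the functions $R_\beta$, all assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The path dependent indices of \cite[Section 3.2]{BCDK} are indices of $(X_t,\dots,X_T)$ for each fixed past $(X_0,\dots,X_{t-1})$. Applying the theorem for each past represents them too, without upper semicontinuity.
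\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Two Scenarios}

Let $\cX=(L^0)^2$ and $\cK=(L^0_+)^2$. The scalar $\varepsilon:=[1/(1+|i|)]$ satisfies $0<\varepsilon<\delta$ for every $\delta\in L^0_{++}$. Hence the model $q_0(X):=X_1+\varepsilon X_2$ is lexicographic:
\[
\{q_0(X)>0\}=\{X_1>0\}\cup\{X_1=0,\ X_2>0\}.
\]
An ordinary refinement $aX_1+bX_2$ would be strictly positive at $(0,1)$ and at $(1,-n)$. It would then satisfy $a>nb>0$ for all $n$, which is impossible. By Theorem~\ref{thm:optimal}, ordinary models do not represent every index even on this module.

\subsection{Tail Index}

Let $\sG$ be trivial, and let $\cX$ be $L^1$ over an atomless probability space, with the usual cone and $\cP=L^\infty_+$. Put
\[
\alpha(X):=\sup\{p\ge1:E[(X^-)^p]<\infty\}.
\]
Since $(\lambda X+(1-\lambda)Y)^-\le X^-+Y^-$, this is an index. It is scale invariant and takes every value in $[1,\infty]$.

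The ordinary models are the elements of $L^\infty_+$, and they carry no information about $\alpha$. Indeed, for $Z\in L^\infty_+$ and $X\in L^1$ there is a constant $c$ with $E[Zc]\le E[ZX]$, and $\alpha(c)=\infty$. Hence $R_\alpha(Z,E[ZX])=\infty$. By Lemma~\ref{lem:min}, every function of the form $(*)$ that dominates $\alpha$ is identically $+\infty$.

A minimizer in \eqref{eq:main} can be written down. Suppose that $a:=\alpha(X)<\infty$, and let $p_n:=a+1/n$. Since $X^-\notin L^{p_n}$, there is a truncation $U_n:=X^-\wedge c_n$ with $\|U_n\|_{p_n}\ge n$. Define
\[
Z_n:=\big(U_n/\|U_n\|_{p_n}\big)^{p_n-1}\in L^\infty_+.
\]
As $Z_n$ vanishes on $\{X\ge0\}$, we have $E[Z_nX]\le-E[Z_nU_n]=-\|U_n\|_{p_n}\le-n$. If $\alpha(Y)>a$, then $Y^-\in L^p$ for some $p>a$, and H\"older's inequality gives
\[
E[Z_nY]\ge-\|Y^-\|_{p_n}\ge-\|Y^-\|_p\qquad\text{for large }n.
\]
So the model $q:=[Z_{|i|+1}]$ satisfies $q(Y)>q(X)$ whenever $\alpha(Y)>a$, and $R_\alpha(q,q(X))=a$. Up to normalization, the worst model is a sequence of probability measures that put more and more weight on the large losses of $X$.

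\subsection{A Space with Trivial Dual}

Let $\sG$ be trivial, and let $\cX$ be the space of all random variables on an atomless probability space, with the usual cone. It is classical that the only positive real linear functional on $\cX$ is $0$. So $(*)$ yields only constant indices. With the choice (I), Theorem~\ref{thm:main} nevertheless represents every index on $\cX$, for instance $E[u(X)]$ with $u$ concave, increasing and bounded above.

\appendix
\section{Appendix}

\subsection{Two Finite-Dimensional Lemmas}

We need conditional forms of the theorems of Gordan and Farkas, obtained by standard measurable selection arguments. In the first one it will be essential that the number of summands does not depend on the set $S$.

\begin{lemma}\label{lem:gordan}
Let $A_1,\dots,A_n\in\sG$, and let $S\subseteq(L^0)^n$ be nonempty, $\sigma$-stable and closed under multiplication by $L^0_+$. Suppose that $\lambda=0$ is the only $\lambda\in(L^0_+)^n$ satisfying
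\begin{equation}\label{eq:gordan}
\lambda_k=0\text{ on }A_k^c\text{ for all }k,\qquad\lambda\cdot x\ge0\text{ for all }x\in S.
\end{equation}
Then there are $x^1,\dots,x^n\in S$ such that $\sum_{j=1}^nx^j_k<0$ on $A_k$ for every $k$.
\end{lemma}

\begin{proof}
For each open ball $O\subseteq\bR^n$ with rational center and radius, pasting gives an element of $S$ that lies in $O$ on $\bigvee_{x\in S}\{x\in O\}$. Enumerate these elements as $y^1,y^2,\dots$, and fix versions of them and of the $A_k$. Every $x\in S$ lies almost surely in the closure of $\{y^m(\omega):m\ge1\}$.

For $\lambda$ in the unit simplex of $\bR^n$, put
\[
f(\omega,\lambda):=\sum_m2^{-m}\big(1\wedge(\lambda\cdot y^m(\omega))^-\big)+\sum_k1_{A_k^c}(\omega)\lambda_k.
\]
This function is measurable in $\omega$ and continuous in $\lambda$ on a compact set. It therefore has a measurable minimizer $\lambda^*(\omega)$; see \cite[Theorem 18.19]{AB}. Let $E:=\{f(\cdot,\lambda^*)=0\}$. Then $1_E\lambda^*$ satisfies \eqref{eq:gordan}, so $E$ is null.

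For $\omega\notin E$, the real convex cone generated by the $y^m(\omega)$ meets the open cone
\[
U(\omega):=\{z\in\bR^n:z_k<0\text{ for all }k\text{ with }\omega\in A_k\}.
\]
Otherwise a separating hyperplane would give a point of the simplex at which $f(\omega,\cdot)$ vanishes. By Carath\'eodory's theorem, some $\sum_{j=1}^nr_jy^{m_j}(\omega)$ with $r_j\ge0$ lies in $U(\omega)$. Since $U(\omega)$ is open, the $r_j$ can be taken rational. There are countably many choices of $(r_j,m_j)_{j\le n}$, and each succeeds on a measurable set. Pasting the elements $r_jy^{m_j}$ along these sets gives the $x^j$.
\end{proof}

\begin{lemma}\label{lem:farkas}
Let $v,u^1,\dots,u^r\in(L^0)^d$. Suppose that $g\cdot v\ge0$ for every $g\in(L^0)^d$ with $g\cdot u^j\ge0$ for all $j$. Then $v=\sum_j\mu_ju^j$ for some $\mu_j\in L^0_+$.
\end{lemma}

\begin{proof}
Let $p(\omega)$ be the point nearest to $v(\omega)$ in the closed cone generated by the $u^j(\omega)$. It is a strictly positive combination of a linearly independent, possibly empty, subfamily. Hence it is the orthogonal projection of $v(\omega)$ onto the span of that subfamily. There are finitely many subfamilies, and the coefficients of each projection are measurable by Cramer's rule. Selecting the nearest projection among those with nonnegative coefficients shows that $p=\sum\mu_ju^j$ with $\mu_j\in L^0_+$. The vector $g:=p-v$ satisfies $g\cdot u^j\ge0$ for all $j$, and $g\cdot v=-|g|^2$. Thus $g=0$.
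\end{proof}

To treat the choice (I), we let $V$ be the free $L^0$-module with basis $(e_X)_{X\in\cX}$, and $\pi:V\to\cX$ the linear surjection with $\pi(e_X)=X$. The set $V$ is small. A linear map $V\to\bL$ that is nonnegative on $\pi^{-1}(\cK)$ vanishes on $\ker\pi$. Hence these maps are exactly the maps $q\circ\pi$ with $q\in\cK^\diamond$.

\subsection{Proof of Proposition~\ref{prop:sep}}\label{app:sep}

\begin{proof}
Let $(T_i)$ be an exhaustion of $T$. For those $i$ with $T_i=\emptyset$, take the zero functional in what follows.

\medskip\noindent\textit{Case \textup{(II)}:} Fix $i$ and let $S:=\{(\langle X^*,X_u\rangle)_{u\in T_i}:X^*\in\cP\}$. If $\lambda$ satisfies \eqref{eq:gordan} for the events $A_u$, then $\sum\lambda_uX_u\in\cK$ by (II), and so $\lambda=0$. Since $\cP$ is closed under sums, Lemma~\ref{lem:gordan} gives $X_i^*\in\cP$ with $\langle X_i^*,X_u\rangle<0$ on $A_u$ for all $u\in T_i$. The model $q:=[X_i^*]$ has the required property.

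\medskip\noindent\textit{Case \textup{(I)}:} Let $(K_i)$ be an exhaustion of $\pi^{-1}(\cK)$. Fix $i$, let $G_i$ be the set of linear maps $V\to L^0$ that are nonnegative on $K_i$, and let $S:=\{(g(e_{X_u}))_{u\in T_i}:g\in G_i\}$. Suppose that $\lambda$ satisfies \eqref{eq:gordan}, and put $v:=\sum\lambda_ue_{X_u}$. Then $g(v)\ge0$ for all $g\in G_i$. Only finitely many basis vectors occur in $v$ and in the elements of $K_i$. So Lemma~\ref{lem:farkas} shows that $v$ is a nonnegative combination of elements of $K_i$. Hence $\sum\lambda_uX_u=\pi(v)\in\cK$, and $\lambda=0$.

Lemma~\ref{lem:gordan} now gives $g_i\in G_i$ with $g_i(e_{X_u})<0$ on $A_u$ for all $u\in T_i$. The map $[g_i]$ is nonnegative on $\pi^{-1}(\cK)$, so it equals $q\circ\pi$ for a model $q$. This model has the required property.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bip}}\label{app:bip}

We first prove a general form. Let $W$ be a small $L^0$-module, and let $G$ be a $\sigma$-stable convex cone of linear maps $W\to L^0$. Give $\widehat G$ the topology generated by the sets $\{\ell:\ell(w)<0\text{ on }A\}$, for $w\in W$ and $A\in\sG$. For a finite set $F\subseteq W$ and $\ell,\ell'\in\widehat G$, write
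\[
\ell\sqsubseteq_F\ell'\quad\text{if}\quad\{\ell(w)<0\}\subseteq\{\ell'(w)<0\}\text{ for all }w\in F.
\]
We regard $G$ as a subset of $\widehat G$. A point $\ell$ belongs to the closure of a set $\cD$ if and only if, for every finite $F$, there is $\ell'\in\cD$ with $\ell\sqsubseteq_F\ell'$.

\begin{proposition}\label{prop:gen}
Let $\cD\subseteq\widehat G$ be nonempty, closed and $\sigma$-stable, with $\cD+\cD\subseteq\cD$. Let $\cD^\circ:=\{w\in W:\ell(w)\ge0\text{ for all }\ell\in\cD\}$. Then every $\ell_0\in\widehat G$ that is nonnegative on $\cD^\circ$ belongs to $\cD$.
\end{proposition}

\begin{proof}
\textit{Step 1:} Let $\ell=[g_i]\in\widehat G$, and let $F\subseteq W$ be finite. Denote by $E_i$ the event on which, for every $w\in F$, the inequalities $g_i(w)<0$ and $\ell(w)<0$ are either both true or both false. Since $\Lim$ is a homomorphism that fixes constant families, $\Lim E_i=\Omega$. By \eqref{eq:lim},
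\begin{equation}\label{eq:cover}
\bigvee_{i\supseteq i_0}E_i=\Omega,\qquad i_0\in I.
\end{equation}
In particular, pasting the $g_i$ gives $g\in G$ with $\{g(w)<0\}=\{\ell(w)<0\}$ for all $w\in F$.

\step{2} Let $(F_i)$ be an exhaustion of $W$, and put
\[
G_i:=\{g\in G:g\sqsubseteq_{F_i}\ell\text{ for some }\ell\in\cD\}.
\]
This set contains $0$ and is closed under multiplication by $L^0_+$. It is $\sigma$-stable because $G$ and $\cD$ are. It need not be convex. We record two further properties.
\begin{enumerate}[label=(\alph*)]
\item If $g_i\in G_i$ for all $i$, then $[g_i]\in\cD$.
\item For each $i$, if $g(w)\ge0$ for all $g\in G_i$, then $w\in\cD^\circ$.
\end{enumerate}
For (a), choose $\ell_i\in\cD$ with $g_i\sqsubseteq_{F_i}\ell_i$. Given a finite $F$, choose $i_0$ such that $F\subseteq F_i$ for $i\supseteq i_0$, and let $E_i$ be the events of Step 1 for $\ell=[g_i]$. For $i\supseteq i_0$ and $w\in F$ we have $E_i\cap\{\ell(w)<0\}\subseteq\{\ell_i(w)<0\}$. By \eqref{eq:cover}, pasting the $\ell_i$ gives $\ell'\in\cD$ with $\ell\sqsubseteq_F\ell'$. Since $\cD$ is closed, $\ell\in\cD$.

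For (b), let $\ell\in\cD$, and apply Step 1 with $F=F_i\cup\{w\}$. The resulting $g$ belongs to $G_i$, so $\{\ell(w)<0\}=\{g(w)<0\}=\emptyset$.

\step{3} Let $F=\{w_1,\dots,w_n\}\subseteq W$ and $A_k:=\{\ell_0(w_k)<0\}$. For each $i$, we apply Lemma~\ref{lem:gordan} to
\[
S:=\{(g(w_1),\dots,g(w_n)):g\in G_i\}.
\]
If $\lambda$ satisfies \eqref{eq:gordan}, then $w:=\sum\lambda_kw_k\in\cD^\circ$ by (b), and so $\ell_0(w)\ge0$. But $\ell_0(w)<0$ on $\bigcup_k\{\lambda_k>0\}$, because $\lambda_k$ vanishes outside $A_k$. Hence $\lambda=0$. The lemma gives $g_i^1,\dots,g_i^n\in G_i$ with
\[
\sum_{j=1}^ng_i^j(w_k)<0\quad\text{on }A_k,\qquad k=1,\dots,n.
\]
The number $n$ does not depend on $i$, so we can form $\ell^j:=[g_i^j]$ for $j=1,\dots,n$. By (a), each $\ell^j$ belongs to $\cD$, and hence so does $\ell:=\ell^1+\dots+\ell^n$. We have $\ell(w_k)<0$ on $A_k$ for every $k$, that is, $\ell_0\sqsubseteq_F\ell$. As $F$ is arbitrary and $\cD$ is closed, $\ell_0\in\cD$.
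\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bip}]
One inclusion is immediate from the definition of $\cD^\circ$. We deduce the other from Proposition~\ref{prop:gen}.

In case (II), take $W=\cX\times L^0$, and identify $(q,s)$ with the map $(Y,t)\mapsto q(Y)-ts$. Then $\cQ\times\bL=\widehat G$ for $G=\cP\times L^0$, and the two topologies coincide.

In case (I), take $W=V\times L^0$, and let $G$ consist of all linear maps $W\to L^0$. Since $W$ is free, choosing representatives on a basis shows that $\widehat G$ consists of all linear maps $W\to\bL$. Identify $(q,s)$ with $(v,t)\mapsto q(\pi(v))-ts$. Then $\cQ\times\bL$ is the closed subset of $\widehat G$ formed by the maps that are nonnegative on $\pi^{-1}(\cK)\times\{0\}$. As $\pi$ is onto, it carries the induced topology. Thus $\cD$ is closed in $\widehat G$, and its polar in $W$ is $\{(v,t):(\pi(v),t)\in\cD^\circ\}$.

In both cases Proposition~\ref{prop:gen} gives the remaining inclusion.
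\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} B. Acciaio, H. F\"ollmer and I. Penner. Risk assessment for uncertain cash flows: model ambiguity, discounting ambiguity, and the role of bubbles. \emph{Finance Stoch.} 16, 2012.
\bibitem{AB} C. D. Aliprantis and K. C. Border. \emph{Infinite Dimensional Analysis}, third edition. Springer, 2006.
\bibitem{BCDK} T. R. Bielecki, I. Cialenco, S. Drapeau and M. Karliczek. Dynamic assessment indices. \emph{Stochastics} 88, 2016. Numbering follows the preprint of August 15, 2014.
\bibitem{CMMM} S. Cerreia-Vioglio, F. Maccheroni, M. Marinacci and L. Montrucchio. Complete monotone quasiconcave duality. \emph{Math. Oper. Res.} 36, 2011.
\bibitem{DK} S. Drapeau and M. Kupper. Risk preferences and their robust representation. \emph{Math. Oper. Res.} 38, 2013.
\bibitem{FKV} D. Filipovi\'c, M. Kupper and N. Vogelpoth. Separation and duality in locally $L^0$-convex modules. \emph{J. Funct. Anal.} 256, 2009.
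\bibitem{FMa} M. Frittelli and M. Maggis. Conditionally evenly convex sets and evenly quasi-convex maps. \emph{J. Math. Anal. Appl.} 413, 2014. arXiv:1209.0956.
\bibitem{FMb} M. Frittelli and M. Maggis. Complete duality for quasiconvex dynamic risk measures on modules of the $L^p$-type. \emph{Stat. Risk Model.} 31, 2014. arXiv:1201.1788.
\bibitem{Gor} V. V. Gorokhovik. Infinite-dimensional convex cones: internal geometric structure and analytical representation. arXiv:2411.16209, 2024.
\bibitem{GZZ} T. Guo, S. Zhao and X. Zeng. Random convex analysis (I): separation and Fenchel--Moreau duality in random locally convex modules. arXiv:1503.08695, 2015.
\bibitem{Hal} J. Y. Halpern. Lexicographic probability, conditional probability, and nonstandard probability. \emph{Games Econom. Behav.} 68, 2010.
\bibitem{HW} M. Hausner and J. G. Wendel. Ordered vector spaces. \emph{Proc. Amer. Math. Soc.} 3, 1952.
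\bibitem{Klee} V. L. Klee. The structure of semispaces. \emph{Math. Scand.} 4, 1956.
\bibitem{LP} P. Leonetti and G. Principi. Representations of cones and applications to decision theory. \emph{J. Math. Anal. Appl.} 550, 129561, 2025.
\bibitem{ML} J. E. Mart\'inez-Legaz. Exact quasiconvex conjugation. \emph{Z. Oper. Res.} 27, 1983.
\bibitem{NT} T. Netzer and A. Thom. Real closed separation theorems and applications to group algebras. \emph{Pacific J. Math.} 263, 2013. arXiv:1110.5619.
\bibitem{PV} J.-P. Penot and M. Volle. On quasi-convex duality. \emph{Math. Oper. Res.} 15, 1990.
\bibitem{Sik} R. Sikorski. A theorem on extension of homomorphisms. \emph{Ann. of Math.} 49, 1948.
\end{thebibliography}

\end{document}
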